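# Generating NOON states of photons in optimal logarithmic time in circuit QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** NOON states are a basic resource of quantum metrology, and their fragility makes the preparation time important. When two linear resonators are filled through a coupler of strength $g$, this time grows at least as $\sqrt N/g$. Here we show that parametric pumping of the resonators at a bounded rate $\lambda$ shortens it exponentially. With one qutrit and two resonators, a deterministic scheme reaches any fixed fidelity below one in a time $2\lambda^{-1}\ln N+O(1/g)$ when the qutrit pulses are fast. The time remains $O(\ln N)$ when every control amplitude is bounded. We prove that the coefficient 2 is optimal, and that the optimal coefficient for a single Fock state is $3/2$. With a suitable pump gain, the scheme also attains the optimal scaling of the first-order decoherence error. The results are analytic and concern large $N$.

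---

Circuit QED combines long-lived microwave resonators with strongly nonlinear artificial atoms, and it allows detailed control of photonic states [1]. A standard target is the NOON state $(|N\rangle_a|0\rangle_b+|0\rangle_a|N\rangle_b)/\sqrt2$, whose phase sensitivity is useful in metrology and lithography [2]. The first circuit-QED proposals [3,4] and the experiment of Ref. [5] added photons one at a time, following Law and Eberly [6].

In Ref. [7], Su, Yang and Zheng obtained a resonant scheme with only one qutrit and two resonators. It has $2N$ steps. Even with instantaneous pulses it lasts about $\pi\sqrt N(g_{eg}^{-1}+g_{fe}^{-1})$, where $g_{eg}$ and $g_{fe}$ are the two coupling constants.

Later work reduced the number of steps by using a four-level coupler [8] or multiphoton resonances [9], and a five-level coupler brings it down to three [10]. For Fock states, amplitude amplification needs $O(N^{1/4})$ number-selective gates [11]. Fewer steps do not, however, improve the scaling of the duration. If the resonators are linear and unpumped and the coupling is bounded by $g$, every scheme needs a time of order at least $\sqrt N/g$ (Result 3 below).

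Squeezing can amplify a coupling [12,13]. The phase-insensitive amplification of Ref. [13], applied step by step to a ladder scheme, reverses the squeezing at least once per photon, so its duration at a fixed pump rate is at least linear in $N$. Closest to the present work are Ref. [14], where squeezing gives circuits of logarithmic size for coherent and grid states, and Ref. [15], where it exponentially shortens the transfer of a multiqubit register into an oscillator. The energy-growth bound of Ref. [15] implies that $N$ photons require a time of about $(2\lambda)^{-1}\ln N$ or more.

In this work, we add a parametric pump to each resonator of Ref. [7] and determine the minimum preparation time. The scheme has three features. (i) Its duration is logarithmic in $N$, with only one qutrit. (ii) Its leading coefficient, four times the energy bound, cannot be improved. (iii) Its gain can be chosen to balance qutrit decay against photon loss optimally.

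## Results

**NOON-state preparation.** The qutrit has levels $|g\rangle,|e\rangle,|f\rangle$. In the rotating frame, with $\hbar=1$,

$$
\begin{aligned}
H={}&H_q+\big(g_a a^\dagger|g\rangle\langle e|+g_b b^\dagger|e\rangle\langle f|+\text{h.c.}\big)\\
&+\sum_{m=a,b}\Big[\Delta_m m^\dagger m+\Big(\tfrac i2\lambda_m m^{\dagger2}+\xi_m m^\dagger+\text{h.c.}\Big)\Big].
\end{aligned}\tag{1}
$$

The coefficients are piecewise constant controls with $|g_m|\le g$ and $|\lambda_m|\le\lambda$. The first line contains the qutrit pulses $H_q$ and the switchable couplings of Ref. [7]. The pump $\lambda_m$ is obtained by modulating a tunable resonator at twice its frequency [16]. The main scheme does not use the detunings $\Delta_m$ or the drives $\xi_m$.

Both resonators start in vacuum. Fidelity means the population of the target in their final state. As in Ref. [7], we first put no limit on the intensity of the qutrit pulses.

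Resonator $a$ couples to the two levels $|{\uparrow}\rangle=|g\rangle$, $|{\downarrow}\rangle=|e\rangle$, and resonator $b$ to $|{\uparrow}\rangle=|f\rangle$, $|{\downarrow}\rangle=|e\rangle$. Consider either one, with quadratures $[x,p]=i$. A pump stroke of duration $|\ln\zeta|/\lambda$ maps $(x,p)$ to $(\zeta x,p/\zeta)$. In the interaction picture with respect to the pump, the coupling at gain $\zeta$ is

$$
H_I=\frac g{\sqrt2}\big(\zeta x\sigma_x\pm\zeta^{-1}p\sigma_y\big),\tag{2}
$$

where the sign depends on the resonator.

We call $\exp[i\varphi(q)\,\mathbf n\cdot\boldsymbol\sigma]$, with $q=x$ or $p$, a *mask*. Masks can be synthesized from qubit rotations and conditional displacements [17]. A mask in the amplified quadrature is fast, but changing which quadrature is amplified takes time. We therefore build a Fock state with only one such change.

For a target $|n\rangle$, put $R=\sqrt{2n+1}$ and $u=x/R$, and define

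$$
h(p)=\int_0^p\sin\Big(\frac\pi2\operatorname{erf}y\Big)dy,\qquad
\Theta(u)=R^2\!\int_0^u\!\sqrt{1-y^2}\,dy-\frac{n\pi}2 .\tag{3}
$$

Let $h^*(u)=\max_p[up-h(p)]$. Both $h^*$ and $\Theta$ are analytic for $|u|<1$. We use the masks

$$
\begin{aligned}
U_1&=e^{-iRh(p)\sigma_z}, & U_2&=e^{-i[Rh^*(u)-\pi/4]\sigma_z},\\
U_3&=e^{i\Theta(u)\sigma_x}, & U_4&=e^{i(\pi/4)\tanh(Kp/R)\sigma_y},
\end{aligned}\tag{4}
$$

with $U_2=U_3=1$ for $|u|\ge1$.

The first two reshape the vacuum into the envelope of $|n\rangle$, as in optical beam shaping [18]. The third creates the upper and lower halves of the classical orbit, each attached to a different qubit state. The fourth erases this label by using the sign of $p$; a similar disentangling idea appears in Ref. [19]. We show in Methods that

$$
\lim_{K\to\infty}\limsup_{n\to\infty}\big\|U_4U_3U_2U_1|{\uparrow},0\rangle-|{\uparrow},n\rangle\big\|=0.\tag{5}
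$$

Now choose a gain $1\le s\le\sqrt N$ and prepare the qutrit in $(|g\rangle+|f\rangle)/\sqrt2$. Take $n=N$ for resonator $a$ and $n=N-1$ for resonator $b$. The two resonators are pumped simultaneously, with the couplings off during each stroke.

Step 1: Pump to $\zeta=1/s$. Apply $U_1$ to resonator $a$ and then to resonator $b$.

Step 2: Pump to $\zeta=s$. Apply $U_2,U_3,U_4$ to resonator $a$ and then to resonator $b$.

Step 3: Pump back to $\zeta=1$. The masks for $a$ leave the $|f\rangle$ branch unchanged, and those for $b$ leave the $|g\rangle$ branch unchanged. The pump strokes cancel, so up to the chosen error the state is

$$
\tfrac1{\sqrt2}\big(|g\rangle|N\rangle_a|0\rangle_b+|f\rangle|0\rangle_a|N-1\rangle_b\big).\tag{6}
$$

Step 4: Finish as in Ref. [7]. Apply a pulse taking $|g\rangle$ to $-i|e\rangle$, and couple resonator $b$ for a time $\pi/(2g\sqrt N)$. The state (6) becomes

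$$
\tfrac{-i}{\sqrt2}\,|e\rangle\big(|N\rangle_a|0\rangle_b+|0\rangle_a|N\rangle_b\big).\tag{7}
$$

*Result 1.* For each $\varepsilon>0$ there are constants $C_\varepsilon$ and $N_\varepsilon$ with the following property. For $N\ge N_\varepsilon$ and $1\le s\le\sqrt N$, the scheme reaches fidelity at least $1-\varepsilon$ in a time

$$
\tau\le\frac{4\ln s}{\lambda}+\frac{C_\varepsilon\sqrt N}{gs},\tag{8}
$$

and the mean photon number never exceeds $C_\varepsilon Ns^2$. In particular, $s=\sqrt N$ gives

$$
\tau\le\frac{2\ln N}{\lambda}+\frac{C_\varepsilon}{g}.\tag{9}
$$

The logarithmic scaling does not depend on unlimited pulses, because the masks can also be realized in a second way.

*Result 2.* Suppose also that $\|H_q\|$, $|\Delta_m|$ and $|\xi_m|$ are at most $\Omega$. For each $\varepsilon>0$ and all large $N$, fidelity $1-\varepsilon$ is reached with $O(\ln N)$ control segments in a time at most $C_\varepsilon(\lambda^{-1}+\Omega^{-1}+g^{-1})\ln N$.

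**Minimum operation time.** Our lower bound holds in a wider setting than Eq. (1). Resonator $a$ starts in vacuum and has the controls in the second line of Eq. (1), with arbitrary detuning and drive. It couples to any other system through $a^\dagger B(t)+aB^\dagger(t)$, where $\|B(t)\|\le g$. The Hamiltonian of that system is unrestricted. This covers extra levels, extra qubits and counter-rotating couplings.

*Result 3.* Fix $g$, $\lambda$ and a fidelity $F$ with $1/2<F<1$. As $N\to\infty$, the minimum times for a NOON state and for a Fock state $|N\rangle$ are

$$
T_{\rm NOON}=\big(2+o(1)\big)\frac{\ln N}\lambda,\qquad
T_{\rm Fock}=\Big(\frac32+o(1)\Big)\frac{\ln N}\lambda.\tag{10}
$$

Without a pump, both are at least $c_F\sqrt N/g$ for a constant $c_F>0$.

The difference between the two coefficients comes from the empty branch. A Fock state can keep a net squeezing from the pump. In a NOON state, each resonator must also return to vacuum with appreciable probability, and a bounded coupling cannot make it do so while the pump keeps stretching at full speed.

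**Experimental issues.** Three points limit the use of these results.

(i) They are asymptotic. We have not optimized $C_\varepsilon$ or $N_\varepsilon$, and we claim no advantage for the values $N\le5$ studied in Ref. [7].

(ii) Speed requires transient energy. Any scheme of the form (1) with duration $T$ must at some time hold at least of order $N^2/(gT)^2$ photons (Methods). The $O(N^2)$ photons used for Eq. (9) are thus necessary up to a factor $\ln^2N$. Result 2 uses a larger polynomial number of photons and needs inverse-polynomial control precision.

(iii) Equation (1) must remain valid at these energies. The resonators must stay linear, and the amplified Rabi frequency, of order $gs\sqrt N$ in Result 1, must stay below the qutrit anharmonicity. The pump therefore helps when the coupling strength is the bottleneck. Equation (8) allows $s$ to be adapted to the device.

**Fidelity.** Consider the master equation of Ref. [7]. Its jump operators $L_j$ include $\sqrt\kappa\,a$, $\sqrt\kappa\,b$ and $\sqrt\gamma\,|g\rangle\langle e|$. We take the other qutrit relaxation and dephasing rates to be $O(\gamma)$. If $\psi(t)$ is the lossless trajectory, then to first order in the rates the population of the lossless output drops by

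$$
\mathcal E=\int_0^T\sum_j\big\|(L_j-\langle L_j\rangle)\psi(t)\big\|^2dt.\tag{11}
$$

*Result 4.* Fix $1/2<F<1$ and let $N$ be large. Every scheme of the form (1) with lossless fidelity at least $F$ obeys

$$
\mathcal E\ge c_F\,\frac{N\sqrt{\kappa\gamma}+\kappa N^{3/2}}{g},\tag{12}
$$

however strong its pump and pulses are. If $\gamma\le\kappa N^2$ and $\lambda\ge g\ln N$, the scheme of Result 1 with $s^2=\max(1,\gamma/\kappa N)$ attains this bound up to a factor depending only on $F$.

For the ladder scheme of Ref. [7], $\mathcal E$ is of order $(\gamma\sqrt N+\kappa N^{3/2})/g$. When qutrit decay dominates, the pump improves this scaling by the factor $\sqrt{\gamma/\kappa N}$. The competition between amplification and noise in other tasks is studied in Ref. [20].

## Discussion

A bounded parametric pump reduces the time needed for a NOON state from order $\sqrt N$ to order $\ln N$, with the same single qutrit and two resonators as in Ref. [7]. With fast qutrit pulses, the minimum time is $2\lambda^{-1}\ln N$ to leading order, independently of the coupling strength and of the number of coupler levels.

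The lower bound does not cover pumps adapted to measurement outcomes, direct coupling between the resonators, or intrinsic Kerr terms. The optimal coefficient for bounded qutrit pulses also remains open.

## Methods

Constants may depend on the fixed error tolerances, but not on $N$ or $s$.

**Action of the four masks.** We normalize wavefunctions in the variable $u$. Let

$$
A(u)=\big(\pi\sqrt{1-u^2}\big)^{-1/2}\quad\text{for }|u|<1,
$$

and $A=0$ elsewhere, so that $\int A^2du=1$. The Plancherel–Rotach formula (Ref. [21], Theorem 8.22.9) states that

$$
\langle u|n\rangle=\sqrt2\,A(u)\cos\Theta(u)+o(1)\tag{13}
$$

uniformly on compact subsets of $(-1,1)$.

After $U_1$ the wavefunction is

$$
\sqrt{\frac R{2\pi}}\int\pi^{-1/4}e^{-p^2/2}e^{iR[up-h(p)]}dp .
$$

For $|u|<1$ there is one stationary point, given by $h'(p)=u$. At that point $h''(p)=\sqrt\pi\,e^{-p^2}\sqrt{1-u^2}$. The stationary-phase formula gives

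$$
A(u)\,e^{i[Rh^*(u)-\pi/4]}+o(1),\tag{14}
$$

again uniformly on compact subsets.

Equations (13) and (14) also hold in norm. Indeed, the exact functions are normalized, and the leading terms have weight arbitrarily close to one on a sufficiently large compact subset.

The mask $U_2$ removes the phase in Eq. (14). Then $U_3$ produces, up to $o(1)$,

$$
\frac{\chi_+|+\rangle+\chi_-|-\rangle}{\sqrt2},\qquad \chi_\pm=Ae^{\pm i\Theta},\quad|\pm\rangle=\frac{|{\uparrow}\rangle\pm|{\downarrow}\rangle}{\sqrt2}.\tag{15}
$$

The operator $e^{itp/R}$ translates $u$ by $t/R^2$. Continuity of translations in $L^2$ and dominated convergence give

$$
\langle\chi_\pm|e^{itp/R}|\chi_\pm\rangle\to\int A^2e^{\pm it\sqrt{1-u^2}}du .
$$

Thus $p/R$ converges in distribution to $\pm\sqrt{1-u^2}$, with $u$ distributed as $A^2$.

Since $e^{\pm i\pi\sigma_y/4}|\pm\rangle=|{\uparrow}\rangle$, the squared distance between $U_4\chi_\pm|\pm\rangle$ and $\chi_\pm|{\uparrow}\rangle$ is asymptotically at most

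$$
\int A^2\big[1-\tanh\big(K\sqrt{1-u^2}\big)\big]^2du .
$$

This tends to zero as $K\to\infty$. Finally, $(\chi_++\chi_-)/\sqrt2$ is the leading term of Eq. (13), which proves Eq. (5).

Fix a tolerance $\delta$ and then $K$. The argument gives two further facts for large $n$.

(a) Up to an error $\delta$, the input of each mask has its variable ($p$, $u$, $u$ and $p/R$, respectively) in a fixed compact interval on which the phase is analytic. The mask need only be accurate there.

(b) Each input is within $\delta$ of a state whose second moments of $x$ and $p$ are $O(N)$. For $U_1$ this is the vacuum. For the others, cut off $A$ smoothly near $\pm1$.

Errors of successive unitaries add, so accuracy $O(\delta)$ for each of the eight masks is enough.

**Masks from fast pulses.** Conjugation by $\sigma_x$ reverses the second term of Eq. (2), and conjugation by $\sigma_y$ reverses the first. By Trotter's product formula, rapidly alternating $\pi$ pulses and their inverses isolate either term with arbitrary accuracy on a given state. This is a pulsed form of the strong-driving method of Ref. [22]. Together with rotations, it realizes $e^{i\ell q\,\mathbf n\cdot\boldsymbol\sigma}$ in a time $\sqrt2|\ell|/(gs)$ for the amplified quadrature, and $\sqrt2|\ell|s/g$ for the other one.

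We use Haah's factorization theorem [23]. It states that a Laurent polynomial in $z$ of degree $d$ and definite parity, with values in $SU(2)$ on $|z|=1$, is a constant element of $SU(2)$ times $d$ factors $z\Pi_j+z^{-1}(1-\Pi_j)$. Here the $\Pi_j$ are rank-one projectors.

Suppose $|\varphi'|\le M$ on the required interval of $q$. Extend $\varphi$ by reflection to an $M$-Lipschitz function with some period $\ell_0$. Convolve $e^{i\varphi}$ with the probability density proportional to $[\sin(\Lambda q/4)/q]^4$. This density has Fourier support in $[-\Lambda,\Lambda]$ and first absolute moment $O(1/\Lambda)$. The result is a trigonometric polynomial $P$ with frequencies at most $\Lambda$ and

$$
|P|\le1,\qquad|P-e^{i\varphi}|\le CM/\Lambda .
$$

The Fejér–Riesz theorem supplies a trigonometric polynomial $Q$ in the same frequency range with $|P|^2+|Q|^2=1$. Then

$$
\left\|\begin{pmatrix}P&-\bar Q\\Q&\bar P\end{pmatrix}-e^{i\varphi\sigma_z}\right\|^2=2-2\operatorname{Re}(Pe^{-i\varphi})\le\frac{2CM}\Lambda .\tag{16}
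$$

Apply the factorization with $z=e^{i\pi q/\ell_0}$. It gives at most $\Lambda\ell_0/\pi$ conditional displacements with $\sum|\ell|\le\Lambda$. Hence $\sum|\ell|=O(M/\delta^2)$ suffices.

The slopes $M$ of $U_1,U_2,U_3$ are $O(R)$, $O(1)$ and $O(R)$, and these masks use the amplified quadrature. The mask $U_4$ uses the other quadrature, but its slope is only $O(K/R)$. Including Step 4, the total coupling time is

$$
O\Big(\frac{\sqrt N}{gs}+\frac s{g\sqrt N}\Big)=O\Big(\frac{\sqrt N}{gs}\Big).
$$

The pump strokes take $(1+2+1)\lambda^{-1}\ln s$. This proves Eq. (8).

Under Eq. (2), $\dot x$ and $\dot p$ have operator norm at most $gs$. Over the whole coupling time, $x$ and $p$ therefore change by operators of norm $O(\sqrt N)$. The physical quadratures are at most $s$ times larger, which gives the photon bound and completes Result 1.

For a single Fock state, first apply $U_1$ and $U_2$ without pumping, with $R$ replaced by a large constant $R_0$. This prepares the envelope $A(x/R_0)$ to accuracy $\delta$ in a time $O(1/g)$. Stretch it by $sR/R_0$ with $s=\sqrt N$, apply $U_3$ and $U_4$, and contract by $s$. The total time is at most $\frac32\lambda^{-1}\ln N+O(1/g)$.

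**Masks from bounded pulses.** Rescale and shift the variable of a mask to a variable $v$ whose required interval is $[1,2]$. Let $k$ be its conjugate momentum. Apart from a constant, which is a qubit rotation, the phase $\varphi$ is a fixed analytic function of $y=v^2\in[1,4]$ times a factor at most $R^2$.

Fix $\nu_*=\min(\delta^2,1/40)$. We first show that there are $D=O(\ln N)$ real numbers $c_j$ with $\sum_j|c_j|\le N^C$ and

$$
\Big|\varphi-\sum_{j=1}^Dc_j\sqrt{1+\nu_jy}\Big|\le\delta\quad\text{on }[1,4],\qquad\nu_j=\frac{j\nu_*}D .\tag{17}
$$

Polynomial approximations to an analytic function converge geometrically. So $\varphi$ is within $\delta/2$ of a polynomial in $y$ of degree $d=O(\ln N)$. That polynomial is $O(N)$ on $[1,4]$, so its coefficients are at most $Ne^{O(d)}$.

To produce the monomials, interpolate $\nu\mapsto\sqrt{1+\nu y}$ at the nodes $\nu_j$. Hermite's remainder formula on the circle $|\nu|=1/5$ bounds the interpolation error on $|\nu|\le\nu_*$ by $3(20\nu_*)^D\le3\cdot2^{-D}$. By Cauchy's estimate, the coefficient of $\nu^l$ in the interpolant differs from $\binom{1/2}{l}y^l$ by at most $3\cdot2^{-D}\nu_*^{-l}$.

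This coefficient is a real linear combination of the functions $\sqrt{1+\nu_jy}$. Its weights are at most $(4e)^D\nu_*^{-l}$, because on $|\nu|\le\nu_*$ the $j$th Lagrange polynomial is bounded by

$$
\frac{(2D)^{D-1}}{(j-1)!\,(D-j)!}\le(4e)^D .
$$

Since $|\binom{1/2}{l}|\ge4^{-l}$, taking $D$ to be a large multiple of $\ln N$ proves Eq. (17).

Now take $S=N^{C'}$ and, with the coupling off, bring the physical quadratures to

$$
x_{\rm phys}=\mu Sv,\qquad p_{\rm phys}=(S+k/S)/\mu .\tag{18}
$$

This needs squeezing, displacements of polynomial size, and possibly a quarter turn of phase space. A displacement of size $\ell$ takes a time $O(\ln\ell)$: squeeze by $\ell$, displace by one, and unsqueeze [14].

For $j=1,\dots,D$, set $\mu=\nu_j^{1/4}$ with the pump. Then switch on the coupling with area $\int g_m\,dt=\sqrt2\mu|c_j|/S$. The sign of $c_j$ is set by conjugation with $\sigma_z$. The resulting unitary is

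$$
\exp\Big[-ic_j\big(\sqrt{\nu_j}\,v\sigma_x\pm\sigma_y\pm S^{-2}k\sigma_y\big)\Big].\tag{19}
$$

Without the last term, the whole sequence increases $\|k\psi\|$ by at most $\sum_j|c_j|$. By Duhamel's formula, dropping that term changes the output by at most

$$
S^{-2}\sum_j|c_j|\Big(\|k\psi_{\rm in}\|+\sum_j|c_j|\Big).
$$

By fact (b), this is below $\delta$ for large $C'$.

Each remaining factor is a rotation with phase $c_j\sqrt{1+\nu_jv^2}$. Its axis is tilted from $\pm\hat{\mathbf y}$ by $\vartheta_j=\arctan(\sqrt{\nu_j}\,v)$. These angles increase with $j$ and are at most $2\delta$ for $v\in[1,2]$. The changes of basis before, between and after the factors therefore differ from the identity by a total of at most

$$
\tfrac12\vartheta_1+\tfrac12\sum_j(\vartheta_{j+1}-\vartheta_j)+\tfrac12\vartheta_D\le2\delta .
$$

By Eq. (17), the product is within $3\delta$ of $e^{\mp i\varphi\sigma_y}$ on the required interval. Conjugating by a fixed qubit rotation and undoing Eq. (18) gives the mask.

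Each mask uses $O(\ln N)$ segments and a time $O(\ln N)(\lambda^{-1}+\Omega^{-1}+g^{-1})$. There are eight masks, which proves Result 2.

**Squeezing required by the full branch.** Let $p_N$ and $p_0$ be the final probabilities that resonator $a$ holds $N$ and $0$ photons. NOON fidelity $F$ implies $\sqrt{2F}\le\sqrt{p_N}+\sqrt{p_0}$. Hence both square roots are at least $4\delta$, where we now set $\delta=(\sqrt{2F}-1)/4$. For a Fock target only $p_N$ is used, with $\delta=\sqrt F/4$. We may take the total state to be pure.

Use the interaction picture with respect to the detuning, pump and drive of resonator $a$. A fixed quadrature $q$ of this picture equals $\mathbf w_q(t)\cdot(x_{\rm phys},p_{\rm phys})$ plus a scalar. The vectors $\mathbf w$ evolve by a linear map of determinant one, and

$$
\frac d{dt}\ln|\mathbf w|=|\lambda_a|\cos2(\theta-\theta_0).
$$

Here $\theta$ is the direction of $\mathbf w$, and $\theta_0$ is set by the pump phase. For a canonical pair $q,k$, the vectors span unit area. It follows that

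$$
\Big|\frac d{dt}\ln|\mathbf w_q|\Big|\le\lambda,\qquad
\Big|\frac d{dt}\ln\frac{|\mathbf w_q|}{|\mathbf w_k|}\Big|\le2\lambda|\sin(\theta_q-\theta_k)|=\frac{2\lambda}{|\mathbf w_q||\mathbf w_k|}.\tag{20}
$$

The remaining Hamiltonian has the form $qV'+kV+V''$, where $V,V',V''$ act on the rest of the system and $\|V\|\le\sqrt2g|\mathbf w_q|$. In the $q$ representation,

$$
\partial_t\|\psi(q)\|^2+\partial_q\langle\psi(q)|V|\psi(q)\rangle=0 .\tag{21}
$$

The current is at most $\|V\|$ times the density. Thus *the support in $q$ spreads at speed at most $\sqrt2g|\mathbf w_q|$*.

By Eq. (13) and rotation invariance, there is $c_0>0$ such that, for large $N$, the state $|N\rangle$ has norm less than $\delta$ on every interval of length $c_0\sqrt N$ in every unit quadrature. Since $\sqrt{p_N}\ge4\delta$, we obtain:

(c) The final state is not within $\delta$ of any vector of norm at most one supported in such an interval.

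The initial state is within $\delta$ of a vector supported in a $q$ interval of length $C|\mathbf w_q(0)|$. By Eq. (21) and fact (c), every quadrature with $|\mathbf w_q(T)|=1$ must satisfy

$$
\max_t|\mathbf w_q(t)|\ge G,\qquad G=\frac{c_1\sqrt N}{1+gT},\tag{22}
$$

for a constant $c_1>0$. Without a pump, $|\mathbf w_q|=1$, and the bound $T\ge c_F\sqrt N/g$ follows.

With a pump we may assume $T=O(\ln N)$, so that $\ln G=(\frac12-o(1))\ln N$. Let $t_2$ be the last time at which one of these vectors has length at least $G$. Then $\lambda(T-t_2)\ge\ln G$.

Since area is preserved, another of them has length at most $1/G$ at $t_2$. By Eq. (22), it has length at least $G$ at some time $t_1$, and $t_1<t_2$ by the choice of $t_2$. The map from $t_1$ to $t_2$ therefore has singular values $e^{\pm r}$ with

$$
r\ge2\ln G=(1-o(1))\ln N .\tag{23}
$$

Hence $\lambda T\ge3\ln G$, which is the Fock-state bound in Eq. (10).

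**Squeezing allowed by the empty branch.** We show that $\sqrt{p_0}\ge4\delta$ implies, for every $\eta>0$,

$$
2r\le(1+\eta)\lambda T+C,\tag{24}
$$

where $C$ depends only on $\eta$, $\delta$ and $g/\lambda$. Together with Eqs. (9) and (23), this completes Result 3.

Choose a canonical pair $q,k$ whose vectors are orthonormal at $t_1$ and have lengths $e^{-r}$ and $e^r$, respectively, at $t_2$. Define

$$
X(t)=|\mathbf w_q(T)|+\lambda\int_t^T|\mathbf w_q|\,dt',\qquad
Y(t)=|\mathbf w_k(0)|+\lambda\int_0^t|\mathbf w_k|\,dt' .
$$

Put $\alpha=|\mathbf w_q|/X$ and $\beta=|\mathbf w_k|/Y$. By Eq. (20), both lie in $(0,1]$. Also $\dot X=-\lambda\alpha X$ and $\dot Y=\lambda\beta Y$. Let $E$ be the closed set of times at which $XY\le4/\eta^2$.

*(i) A bound on the pump trajectory.* Equation (20) gives

$$
Y(t_1)\le2e^{\lambda t_1},\quad Y(t_2)\ge e^r,\quad X(t_1)\ge1,\quad X(t_2)\le2e^{-r+\lambda(T-t_2)} .
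$$

Therefore

$$
\lambda\int_{t_1}^{t_2}(\alpha+\beta)\,dt=\ln\frac{X(t_1)Y(t_2)}{X(t_2)Y(t_1)}\ge2r-\lambda(T-t_2+t_1)-\ln4 .\tag{25}
$$

Write $\lambda e_q$ and $\lambda e_k$ for the logarithmic derivatives of $|\mathbf w_q|$ and $|\mathbf w_k|$, so that $|e_q|,|e_k|\le1$. With $\omega=\min(\alpha,\beta)\,|e_q-e_k|$,

$$
\begin{aligned}
\frac{\dot\alpha-\dot\beta}\lambda&=\alpha^2+\beta^2+\alpha e_q-\beta e_k\\
&\ge\alpha^2+\beta^2-|\alpha-\beta|-\omega\ \ge\ \alpha+\beta-1-\omega .
\end{aligned}\tag{26}
$$

The last step discards $[1-\max(\alpha,\beta)]^2+\min(\alpha,\beta)^2$.

We always have $\omega\le2\beta$. Equation (20) also bounds $|e_q-e_k|$ by both $2$ and $2/(\alpha\beta XY)$, so $\omega^2\le4/(XY)$. Thus $\omega\le\eta$ outside $E$. Integrating Eq. (26) and using Eq. (25) gives

$$
2r\le(1+\eta)\lambda T+2+\ln4+2\int_Ed\ln Y .\tag{27}
$$

*(ii) The last integral is bounded.* Choose $c\ge\sqrt2g/\lambda$ so large that the vacuum has norm at most $\delta$ outside $[-c,c]$ in a unit quadrature. Shift $k$ and $q$ so that they are centred in the initial and final vacuum, respectively.

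Let $\psi_0$ be the initial state cut off to $|k|\le cY(0)$, and let $U(t)$ be the propagator. By Eq. (21), $U(t)\psi_0$ is supported in $|k|\le cY(t)$.

Let $\Pi_t$ project onto $|q|\le cX(t)$. This window shrinks at least as fast as the support can spread, so amplitude outside it never re-enters. Consequently, for every $t$,

$$
\|\Pi_tU(t)\psi_0\|\ge\|\Pi_TU(T)\psi_0\|\ge\sqrt{p_0}-2\delta\ge2\delta .\tag{28}
$$

Take times $\tau_1<\dots<\tau_J$ in $E$ such that $Y_j=Y(\tau_j)$ obeys $Y_j\ge LY_{j-1}$, where $L>1$ is fixed below. Put $\psi_j=\Pi_{\tau_j}U(\tau_j)\psi_0$. Because nothing re-enters the window, $\psi_j$ is also obtained by propagating $\psi_{j-1}$ and applying $\Pi_{\tau_j}$.

In the $k$ representation, the kernel of $\Pi_t$ is bounded by $1/(\pi|k-k'|)$. A Hilbert–Schmidt estimate shows that, for $j\ge2$, the part of $\psi_{j-1}$ with $|k|>cY_{j-1}+cY_j$ has norm at most

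$$
\Big(2cY_{j-1}\cdot\frac2{\pi^2cY_j}\Big)^{1/2}\le L^{-1/2}.
$$

After propagation to $\tau_j$, the remaining part is supported in $|k|\le2cY_j$.

The product of a position-interval projector and a momentum-interval projector has norm strictly below one. This norm is an increasing function of the product of the two lengths [24]. Since $XY\le4/\eta^2$ on $E$, there is $\varrho<1$, depending only on $c$ and $\eta$, with

$$
\|\psi_j\|\le\varrho\|\psi_{j-1}\|+L^{-1/2}.
$$

Choose $L^{-1/2}=\delta(1-\varrho)$. Then $\|\psi_J\|\le\varrho^{J-1}+\delta$, and Eq. (28) gives $J\le J_0=1+\ln\delta/\ln\varrho$.

Finally, choose each $\tau_j$ as early as possible. The values of $\ln Y$ on $E$ are then covered by at most $J_0$ intervals of length $\ln L$. Hence $\int_Ed\ln Y\le J_0\ln L$, and Eq. (27) yields Eq. (24).

**Decoherence and transient energy.** Let $\Gamma$ be the covariance matrix of the physical quadratures of resonator $a$, and let $\mathcal A=\sqrt{\det\Gamma}$. The pump, detuning and drive conserve $\mathcal A$. Initially $\mathcal A=1/2$. By fact (c) and Chebyshev's inequality, every unit quadrature has final variance at least $c_2N$ for a constant $c_2>0$. Hence $\mathcal A(T)\ge c_2N$.

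Put $\sigma=|g\rangle\langle e|$, $d_\sigma=\|(\sigma-\langle\sigma\rangle)\psi\|\le1$ and $d_a=\|(a-\langle a\rangle)\psi\|$. The coupling contributes $-ig_a\sigma$ to $\dot a$. By the Cauchy–Schwarz inequality, it changes a diagonal entry $\Gamma_{ii}$ at a rate at most $2\sqrt2\,g\,d_\sigma\sqrt{\Gamma_{ii}}$. In the principal axes of $\Gamma$ this gives

$$
|\dot{\mathcal A}|\le\sqrt2\,g\,d_\sigma\big(\sqrt{\Gamma_{11}}+\sqrt{\Gamma_{22}}\big)\le2g\,d_\sigma\sqrt{\operatorname{tr}\Gamma}.
$$

When $\mathcal A\ge1$, we have $d_a^2=(\operatorname{tr}\Gamma-1)/2\ge\operatorname{tr}\Gamma/4\ge\mathcal A/2$. Therefore

$$
|\dot{\mathcal A}|\le4g\,d_ad_\sigma .\tag{29}
$$

Since $d_a^2\le\langle a^\dagger a\rangle$, integration proves the photon requirement stated under Experimental issues.

The integrand of Eq. (11) is at least $\kappa d_a^2+\gamma d_\sigma^2$. For $\mathcal A\ge1$, Eq. (29) shows that this is at least each of

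$$
\frac{\sqrt{\kappa\gamma}}{2g}\,|\dot{\mathcal A}|\qquad\text{and}\qquad\frac{\kappa\sqrt{\mathcal A/2}}{4g}\,|\dot{\mathcal A}| .
$$

Integrating from $\mathcal A=1$ to $c_2N$ proves Eq. (12).

Conversely, for $\lambda\ge g\ln N$, Eq. (8) gives $\tau=O(\sqrt N/gs)$. The photon bound of Result 1 then yields

$$
\mathcal E\le C(\gamma+\kappa Ns^2)\,\frac{\sqrt N}{gs}.
$$

The choice $s^2=\max(1,\gamma/\kappa N)$ is allowed when $\gamma\le\kappa N^2$, and it completes Result 4.
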